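\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vlr}{v_{\rm LR}}

\begin{document}

\title{Universal bounds on slow dynamics near many-body delocalization transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a hot, disordered quantum chain slows down as it approaches many-body localization. Existing theories of this regime rest on effective renormalization rules. Here we prove bounds directly for microscopic Hamiltonians with independent random couplings. We define a correlation length $\xi$ through the probability that a segment is insulating. The dynamical exponents of transport, entanglement growth and operator spreading are at least proportional to $\xi$, and $\xi$ cannot change abruptly when the disorder distribution is varied smoothly. If the decay length of the localized phase stays finite at its edge $W_c$, all three exponents diverge at least as fast as $(W_c-W)^{-2}$, and the exponent of the optical conductivity tends to one. A direct transition to a diffusive liquid is then impossible, whatever mechanism destroys localization. As an unconditional application, we show that entanglement grows sub-ballistically in the XXZ chain with arbitrarily weak Gaussian random fields.
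\end{abstract}

\maketitle

\section{Introduction}

An isolated quantum chain with strong quenched disorder can fail to act as its own heat bath~\cite{Gornyi,BAA}. In such a many-body localized (MBL) phase, the Hamiltonian commutes with a complete set of quasi-local operators, or l-bits~\cite{Serbyn,HNO}, and information spreads only logarithmically in time. At weaker disorder the chain is expected to thermalize. The transition between the two regimes takes place in highly excited states and has no equilibrium counterpart.

Potter, Vasseur and Parameswaran~\cite{PVP}, and Vosk, Huse and Altman~\cite{VHA}, proposed the first scaling theories of this transition. Both found a thermal liquid that is subdiffusive near the critical disorder $W_c$. Its dynamical exponent $z$ follows a correlation length, $z\sim\xi\sim(W_c-W)^{-\nu}$, with $\nu\approx3.5$ in Ref.~\cite{PVP}. Later theories built on quantum avalanches~\cite{DRH,Thiery} replaced this power law, first by Kosterlitz-Thouless scaling~\cite{KT} and then by a different law with $\nu=\infty$~\cite{MHI}.

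Each of these predictions comes from rules for merging thermal and insulating regions, and the answer has changed with the rules. Microscopic simulations see slow dynamics~\cite{Agarwal,LLA}, but its origin in rare regions has been questioned~\cite{Schulz}. To our knowledge, it has not been proved for microscopic Hamiltonians that $z$ must grow at all as the transition is approached.

We address this problem without an effective model. We identify finite segments, called barriers, that block the exact quantum dynamics whatever surrounds them. We then compare their abundance on the two sides of the transition, using the relative entropy of the disorder distributions. No description of the thermal phase is needed.

Our main result is as follows. Suppose that the disorder distribution depends smoothly on $W$, and that the l-bit decay length stays below $x_0$ as $W\downarrow W_c$. Then, for $W$ near $W_c$,
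\begin{equation}
z_{\rm op},\;\; z-\tfrac12,\;\; z_{\rm ent}-1\;\ge\;\frac{\kappa}{K\,(W_c-W)^2}.
\label{main}
\end{equation}
Here $z_{\rm op}$, $z$ and $z_{\rm ent}$ govern operator spreading, transport and entanglement entropy. The constant $K$ depends only on the disorder distributions, and one may take $\kappa=1/(32x_0)$. If instead the decay length diverges with an exponent $\nu_0$, the exponent $\zeta$ in $z\sim(W_c-W)^{-\zeta}$ obeys $\zeta+\nu_0\ge2$. These are one-sided bounds. They do not determine $\zeta$, which the effective theories predict to be larger than two.

Our argument draws on several earlier ideas. The picture of insulating bottlenecks is due to Refs.~\cite{Agarwal,VHA,PVP,Gopal,NRH}. It was made rigorous for chains with sparse interactions~\cite{DHO,NR}, where the bottlenecks are Anderson insulators, and for chains at very strong disorder~\cite{DGHP}. Neither result describes the approach to a transition. Comparing nearby disorder distributions is the idea behind the Harris-Chayes bound~\cite{CCFS}, which was extended to MBL in Ref.~\cite{CLO}. That bound concerns finite-size scaling rather than long-time dynamics. Vojta and Hoyos~\cite{VH} connected the Harris criterion to Griffiths exponents by an optimal-fluctuation argument for weakly disordered critical points, and $\zeta+\nu_0\ge2$ is a rigorous counterpart of their relation. The new results here are Eq.~(\ref{main}) for interacting Hamiltonians, the continuity of $\xi$, and their consequences in Sec.~\ref{sec:summary}.

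\section{Model and Barriers}

We consider an open chain of $N$ sites, each of dimension $d$, with
\begin{equation}
H=\sum_{x=1}^{N}v_x+\sum_{x=1}^{N-1}u_x .
\end{equation}
The term $v_x$ acts on site $x$, and $u_x$ acts on sites $x,x+1$. Both are traceless. The pairs $(v_x,u_x)$ are independent, with a common law $P$. We choose units such that $\|u_x\|\le1$, and assume $\overline{\|v_x\|^4}<\infty$, where the bar denotes the disorder average. Any finite range of interaction can be brought to this form by grouping sites. A standard example is the XXZ chain,
\begin{align}
u_x&=-J(\sigma^x_x\sigma^x_{x+1}+\sigma^y_x\sigma^y_{x+1})+V\sigma^z_x\sigma^z_{x+1},\nonumber\\
v_x&=-\mu_x\sigma^z_x ,
\label{xxz}
\end{align}
with centered Gaussian fields $\mu_x$ of standard deviation $W$.

We work at infinite temperature. Let $\langle A\rangle$ be the normalized trace and $\|A\|_2^2=\langle A^\dagger A\rangle$. This norm is unitarily invariant and obeys $\|AB\|_2\le\|A\|\,\|B\|_2$. Traceless operators with disjoint supports are orthogonal. The letter $C$ denotes constants that do not depend on any length or time.

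We use the Lieb-Robinson bound in the following form~\cite{LR,NRSS}. Let $O$ act on sites $x,x+1,x+2$, and let $O^{(\rho)}(s)$ be its evolution in the window $[x-\rho,x+\rho]$, cut off from the rest of the chain. Then
\begin{equation}
\|O(s)-O^{(\rho)}(s)\|\le C\|O\|\,e^{\vlr|s|-\rho},
\label{LR}
\end{equation}
where $C$ and $\vlr$ do not depend on the on-site terms.

\subsection{Criterion for a barrier}

Take a segment $\Lambda$ of $\ell\ge8$ sites, and call its $\lfloor\ell/2\rfloor$th site its center $b$. Let $H_\Lambda$ contain the terms supported in $\Lambda$, and let $A^\Lambda(s)$ denote evolution under $H_\Lambda$. For $T\ge1$, we call $\Lambda$ a \emph{$T$-barrier} if $\|v_x\|\le\ell$ throughout $\Lambda$ and
\begin{equation}
\big\|[A^\Lambda(s),B]\big\|_2\le T^{-3}\|A\|\,\|B\|,\qquad |s|\le T,
\label{barrier}
\end{equation}
for every $A$ on sites $b,b+1,b+2$ and every $B$ on an end site of $\Lambda$. This is a condition on the out-of-time-order commutator of the isolated segment. It depends only on the couplings in $\Lambda$.

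\subsection{Embedding a barrier in the chain}

A barrier keeps working when it is coupled to arbitrary surroundings. In any chain that contains a $T$-barrier $\Lambda$, and for $A$ as above,
\begin{equation}
\|A(s)-A^\Lambda(s)\|_2\le 2d^2\,T^{-2}\|A\|,\qquad|s|\le T .
\label{embed}
\end{equation}
To see this, note that Duhamel's formula bounds the left side by the time integral of $\|[H-H_\Lambda,A^\Lambda(s')]\|_2$. Only the two bonds that leave $\Lambda$ contribute. Expand each of them in a basis of $d^2$ orthogonal unitaries on the end site of $\Lambda$. The coefficients act outside $\Lambda$ and have norm at most one. By Eq.~(\ref{barrier}), each of the $2d^2$ terms is at most $T^{-3}\|A\|$, which proves Eq.~(\ref{embed}).

It follows that the evolution nearly factorizes across the barrier. Let $H_0=H-u_b$, and write
\begin{equation}
e^{-iHs}=e^{-iH_0s}\,Y^\dagger(s),\qquad \dot Y=i\,u_b(s)\,Y .
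\label{Y}
\end{equation}
Define $Y_\Lambda$ in the same way for the isolated segment. The derivative of $Y_\Lambda^\dagger Y$ is $iY_\Lambda^\dagger(u_b(s)-u_b^\Lambda(s))Y$, so Eq.~(\ref{embed}) gives
\begin{equation}
\|Y(s)-Y_\Lambda(s)\|_2\le 2d^2/T,\qquad|s|\le T .
\label{Yapprox}
\end{equation}

\section{A correlation length for the delocalization transition}

For $\kappa>0$, let $p_\ell$ be the probability that a segment of length $\ell$ is an $e^{\kappa\ell}$-barrier. We define
\begin{equation}
\frac1{\xi_\kappa}=\limsup_{\ell\to\infty}\frac1\ell\ln\frac1{p_\ell},
\qquad z_\star=\sup_{\kappa>0}\kappa\,\xi_\kappa .
\label{xi}
\end{equation}
Thus $\xi_\kappa$ is the length scale of the insulating inclusions. We will see in Sec.~\ref{sec:dyn} that it is finite whenever $z$ is finite.

In an MBL phase, $\xi_\kappa$ is infinite for small $\kappa$. One sufficient condition is a logarithmic light cone. Suppose that, with probability bounded away from zero as $\ell\to\infty$, the commutator in Eq.~(\ref{barrier}) is at most $C(1+|s|)^{m}e^{-\ell/x_1}\|A\|\|B\|$ for all $s$. The condition $\|v_x\|\le\ell$ fails somewhere in the segment with probability $O(\ell^{-3})$. Hence $\xi_\kappa=\infty$ for $\kappa<1/[(m+3)x_1]$.

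A second sufficient condition is the existence of l-bits with tails $M_ie^{-r/x_0}$. The random prefactors $M_i$ account for rare resonant regions. It is enough that
\begin{equation}
\Prob(M_i>M)\le \frac{C}{\ln^{k}(1+M)}\quad\text{for some }k>1 .
\label{Lk}
\end{equation}
This is the class of $L_k$ l-bits of Ref.~\cite{Borgnia}. It includes the phase constructed there and in Ref.~\cite{Imbrie} under an assumption on level statistics. Appendix~\ref{app:lbits} shows that Eq.~(\ref{Lk}) implies
\begin{equation}
\xi_\kappa=\infty\quad\text{for all }\kappa<\frac1{32x_0}.
\label{lbitxi}
\end{equation}

\section{Scaling Structure near the Transition}

We now compare two disorder laws $P$ and $P'$. Their R\'enyi divergence of order $\alpha>1$ is
\begin{equation}
D_\alpha(P'\|P)=\frac1{\alpha-1}\ln\int\Big(\frac{dP'}{dP}\Big)^{\alpha}dP .
\end{equation}
If it is finite for some $\alpha>1$, it tends to the relative entropy $D(P'\|P)$ as $\alpha\downarrow1$~\cite{vEH}.

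Let $E$ be an event that depends on $\ell$ sites, and let $Z$ be the likelihood ratio of the two product measures on those sites. H\"older's inequality gives
\begin{equation}
\Prob'(E)=\int_E Z\,d\Prob\le\Prob(E)^{1-1/\alpha}\,e^{(1-1/\alpha)\ell D_\alpha},
\nonumber
\end{equation}
that is,
\begin{equation}
\Prob(E)\ge\Prob'(E)^{\alpha/(\alpha-1)}\,e^{-\ell D_\alpha(P'\|P)} .
\label{tilt}
\end{equation}
We can take $E$ to be the barrier event, because that event does not involve the surroundings. This yields
\begin{equation}
\frac1{\xi_\kappa(P)}\le\frac{\alpha}{\alpha-1}\,\frac1{\xi_\kappa(P')}+D_\alpha(P'\|P).
\label{master}
\end{equation}

We call a family $P_W$ \emph{smooth} on an interval of $W$ if $\overline{\|v_x\|^4}$ is bounded there, and there are constants $K,a>0$ such that
\begin{equation}
D_\alpha(P_{W'}\|P_W)\le K\alpha\,(W-W')^2
\label{smooth}
\end{equation}
whenever $\alpha>1$ and $\alpha|W-W'|\le a$.

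Equation~(\ref{smooth}) holds locally for any law proportional to $e^{\theta(W)f}$ times a fixed measure, provided that $\theta(W)$ is Lipschitz and lies in the interior of the normalizable range. Indeed, if $\varphi(\theta)$ is the logarithm of the normalization, then
\begin{align}
(\alpha-1)D_\alpha&=\varphi\big(\theta+\alpha(\theta'-\theta)\big)-\alpha\varphi(\theta')+(\alpha-1)\varphi(\theta)\nonumber\\
&\le\tfrac12\alpha(\alpha-1)(\theta'-\theta)^2\max\varphi'' .\nonumber
\end{align}
This covers Gaussian and exponential disorder of variable width, and binary disorder of variable concentration.

\subsection{Divergence of the correlation length}

We say that the transition has a \emph{finite decay length} if, for one fixed $\kappa>0$, there are points $W'$ arbitrarily close to $W_c$ with $\xi_\kappa(W')=\infty$. By Eq.~(\ref{lbitxi}), this holds if $x_0$ stays bounded in the MBL phase. It is the behavior expected from the tunneling dynamics at criticality in Refs.~\cite{PVP,VHA}, and from avalanche theory~\cite{Thiery,MHI}.

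For such a transition in a smooth family, take $P'=P_{W'}$ in Eq.~(\ref{master}). The first term on the right vanishes. Letting $\alpha\downarrow1$ and then $W'\to W_c$, we obtain
\begin{equation}
\xi_\kappa(W)\ge\frac1{K\,(W_c-W)^2},\qquad |W_c-W|<a .
\label{harris}
\end{equation}
In particular, $\xi_\kappa(W_c)=\infty$.

For Gaussian fields the relative entropy is explicit, and the same argument gives, for every $W<W_c$,
\begin{equation}
\xi_\kappa(W)\ge\frac{2}{r-1-\ln r},\qquad r=\frac{W_c^2}{W^2}.
\label{gauss}
\end{equation}
Near the transition, the right side behaves as $W_c^2/(W_c-W)^2$.

Suppose instead that the decay length diverges, with $x_0(W')\le C(W'-W_c)^{-\nu_0}$. At $W=W_c-\delta$, choose $W'=W_c+\delta$ and $\kappa=1/[64x_0(W')]$. Then $\xi_\kappa(W)\ge1/(4K\delta^2)$, so
\begin{equation}
z_\star(W_c-\delta)\ge C^{-1}\delta^{\,\nu_0-2}.
\label{nu0}
\end{equation}

\subsection{Continuity}

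The same inequality controls the variation of $I=1/\xi_\kappa$ within the delocalized phase. Let $\epsilon=|W-W'|<a$. The choice $\alpha=a/\epsilon$ gives
\begin{equation}
I(W)\le \frac{I(W')}{1-\epsilon/a}+Ka\,\epsilon .
\end{equation}
The roles of $W$ and $W'$ can be exchanged. So $\xi_\kappa$ is continuous, as a function with values in $[0,\infty]$, in every smooth family. This statement does not assume that an MBL phase exists.

Near a transition with finite decay length, the better choice is $\alpha=1+\sqrt{I(W')/K}/\epsilon$, or $\alpha\downarrow1$ if $I(W')=0$. By Eq.~(\ref{harris}), it is allowed when $W$ and $W'$ lie within $a/3$ of $W_c$. Equation~(\ref{master}) then becomes $I(W)\le[\sqrt{I(W')}+\sqrt K\epsilon]^2$, and hence
\begin{equation}
\big|\xi_\kappa(W)^{-1/2}-\xi_\kappa(W')^{-1/2}\big|\le\sqrt K\,|W-W'| .
\label{lip}
\end{equation}

\section{Dynamics on the delocalized side}
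\label{sec:dyn}

We next show that barriers limit the dynamics of the whole chain. Fix $\ell$ and $T$, and let $p>0$ be the probability of a $T$-barrier. Tile the chain from the left with segments of length $\ell$. These are barriers independently of each other, with mean spacing
\begin{equation}
R=\ell/p .
\end{equation}
Let $b(x)$ be the last barrier center at or before $x$, with $b(x)=0$ if there is none. Any $m$ consecutive sites contain at least $m/\ell-2$ segment centers, so
\begin{equation}
\Prob\big(x-b(x)\ge m\big)\le e^{2-m/R}.
\label{gap}
\end{equation}
The same bound holds for the distance to the next barrier, or to the end of the chain, on the right. We divide a time $t$ into $n=\lceil t/T\rceil$ equal steps, each no longer than $T$.

\subsection{Structure of the current}

Let $q_x$ be a conserved density. It may be the energy $q_x=v_x+u_x$, with current $j_x=i[q_x,q_{x+1}]$. It may also be a traceless on-site charge, such as $\sigma^z_x$ in Eq.~(\ref{xxz}), with $j_x=i[q_x,u_x]$. In both cases $\dot q_x=j_{x-1}-j_x$, with $u_N=j_0=j_N=0$. The current $j_x$ is traceless, acts on at most three sites, and obeys $\|j_x\|\le C(1+\|v_{x+1}\|)$.

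We measure transport through $Q_x(t)=\int_0^tj_x(s)\,ds$:
\begin{align}
\delta x(t)&=\lim_{N\to\infty}\overline{\|Q_{\lfloor N/2\rfloor}(t)\|_2^2},\\
\delta x^2(t)&=\lim_{N\to\infty}\frac1N\overline{\Big\|\sum_xQ_x(t)\Big\|_2^2}.
\end{align}
The limits exist by Eq.~(\ref{LR}). By the continuity equation, these are the increases in the first absolute moment and the second moment of the profile $\overline{\langle q_y(t)q_0\rangle}$. We define $1/z$ as the infimum of the exponents $\beta\ge0$ for which $\delta x=O(t^\beta)$ and $\delta x^2=O(t^{2\beta})$. Diffusion corresponds to $z=2$. We will show that
\begin{align}
\delta x(t)&\le C\,(R+\ell^4n^2),\label{dx}\\
\delta x^2(t)&\le C\,R\,(R+\ell^4n^2).\label{dx2}
\end{align}

Following Ref.~\cite{DHO}, we split the current into a leak through a barrier and a total time derivative. With $b=b(x)$,
\begin{equation}
Q_x(t)=Q_b(t)-\sum_{y=b+1}^{x}\big[q_y(t)-q_y\big].
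\label{split}
\end{equation}
Since $q_y$ and $q_{y'}$ are orthogonal for $|y-y'|\ge2$, any real weights $w_y$ satisfy
\begin{equation}
\Big\|\sum_yw_yq_y\Big\|_2^2\le3\sum_yw_y^2\,\|q_y\|^2 .
\label{orth}
\end{equation}
The mean squared norm of the sum in Eq.~(\ref{split}) is therefore at most
\begin{equation}
12\sum_{y\le x}\Prob\big(b(x)<y\big)^{1/2}\Big(\overline{\|q_y\|^4}\Big)^{1/2}\le CR,
\nonumber
\end{equation}
by the Cauchy-Schwarz inequality and Eq.~(\ref{gap}).

For the leak, take $s\le T$ and write $Q_b(s)=Q_b^\Lambda(s)+E_b(s)$. The first term is the integrated current of the isolated barrier. It equals the charge lost by the left half of $\Lambda$, so it is bounded at all times. The second term is controlled by Eq.~(\ref{embed}). Using $\|v_y\|\le\ell$ in $\Lambda$, we find
\begin{equation}
\|Q_b^\Lambda(s)\|_2\le C\ell^2,\qquad\|E_b(s)\|_2\le C\ell/T .
\label{leak}
\end{equation}
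Now $Q_b(t)$ is a sum of $n$ time translates of $Q_b(t/n)$. Hence $\|Q_b(t)\|_2\le C\ell^2n$, which proves Eq.~(\ref{dx}). Equation~(\ref{dx2}) also requires that different barriers leak almost independently, and we prove it in Appendix~\ref{app:msd}.

To extract the exponent, take any $0<y<z_\star$, and choose $\kappa$ with $\kappa\xi_\kappa>y$. Set $T=e^{\kappa\ell}$. By Eq.~(\ref{xi}), $R\le T^{1/y}$ for all large $\ell$. For $\ell=\lceil\theta\ln t/\kappa\rceil$ with $0<\theta\le1$, this gives
\begin{equation}
R\le Ct^{\theta/y},\qquad n\le 2t^{1-\theta}.
\label{Rn}
\end{equation}
The choice $\theta=y/(y+\frac12)$ makes both $R$ and $n^2$ at most $Ct^{1/(y+1/2)}$. Letting $y\uparrow z_\star$, we conclude that, whenever $z_\star>0$,
\begin{equation}
z\ge z_\star+\tfrac12 .
\label{z}
\end{equation}

\subsection{Operator spreading and entanglement growth}

Let $A$ and $B$ have unit norm and act on single sites a distance $r$ apart, with $A$ on the left. Suppose that a $T$-barrier lies between them, and that $t\le T$. By Eq.~(\ref{Y}), $A(t)=Ye^{iH_0t}Ae^{-iH_0t}Y^\dagger$. If $Y$ is replaced by $Y_\Lambda$, this operator commutes with $B$, and Eq.~(\ref{Yapprox}) bounds the error. At least $r/\ell-1$ disjoint segments fit between the two sites, so
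\begin{equation}
\overline{\|[A(t),B]\|_2}\le \frac{C}{T}+Ce^{-r/R},\qquad t\le T .
\label{otoc}
\end{equation}
Define $z_{\rm op}$ as the supremum of those $z'$ for which the left side tends to zero at $r=\lceil t^{1/z'}\rceil$. Equation~(\ref{Rn}) with $\theta=1$ gives
\begin{equation}
z_{\rm op}\ge z_\star .
\label{zop}
\end{equation}

For entanglement, we start from a product basis state chosen uniformly at random. Let $S(t)$ be the von Neumann entropy across a cut, averaged over this state and over the disorder. Appendix~\ref{app:ent} shows that, for any cut and any $N\le e^T$,
\begin{equation}
S(t)\le C\,(R+\ell n).
\label{S}
\end{equation}
The first term is the capacity of the region between the cut and the nearest barrier. The second is the entanglement that passes through that barrier.

We define $1/z_{\rm ent}$ as the growth exponent of the largest $S(t)$ over all cuts and all $N\le t^2$. Such chains contain the entire Lieb-Robinson cone at late times. Taking $\theta=y/(y+1)$ in Eq.~(\ref{Rn}), we find
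\begin{equation}
z_{\rm ent}\ge z_\star+1 .
\label{zent}
\end{equation}

Equations~(\ref{zop}) and (\ref{zent}) have the same form as the exponents found for random circuits with weak links~\cite{NRH}. What Ref.~\cite{PVP} calls the entanglement exponent is a crossing-time exponent, and corresponds to our $z_{\rm op}$. The bottleneck picture predicts $z_\star+1$ in Eq.~(\ref{z}) as well. We obtain $z_\star+\frac12$ because we allow successive leaks to add coherently.

\subsection{Low-frequency conductivity}

At high temperature, the optical conductivity is proportional to the positive measure $\sigma$ defined by $\sum_x\overline{\langle j_x(s)j_0\rangle}=\int e^{i\omega s}d\sigma(\omega)$. It satisfies
\begin{equation}
\delta x^2(t)=\int\frac{4\sin^2(\omega t/2)}{\omega^2}\,d\sigma(\omega).
\label{kubo}
\end{equation}
Let $\Sigma(\omega)$ be the weight of $[-\omega,\omega]$, and define $\gamma_\sigma$ by
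\begin{equation}
1+\gamma_\sigma=\liminf_{\omega\to0}\frac{\ln\Sigma(\omega)}{\ln\omega}.
\end{equation}
A conductivity proportional to $|\omega|^{\gamma}$ has $\gamma_\sigma=\gamma$.

The integrand in Eq.~(\ref{kubo}) exceeds $t^2/2$ for $|\omega|\le1/t$. Hence $\Sigma(\omega)\le2\omega^2\,\delta x^2(1/\omega)$. Conversely, if $\gamma_\sigma>1$, then $\int\omega^{-2}d\sigma$ is finite and $\delta x^2$ is bounded in time. In any phase where $\delta x^2$ is unbounded, we therefore have
\begin{equation}
1-\frac2z\le\gamma_\sigma\le1 .
\label{cond}
\end{equation}

\section{Summary of results}
\label{sec:summary}

\subsection{Phase diagram}

Consider a transition with finite decay length in a smooth family, and write $\delta=W_c-W$. Combining Eq.~(\ref{harris}) with Eqs.~(\ref{z}), (\ref{zop}) and (\ref{zent}) proves Eq.~(\ref{main}). It has three immediate consequences.

First, the MBL phase cannot border a diffusive phase. Transport is slower than diffusive whenever $K\delta^2<2\kappa/3$, within the range of Eq.~(\ref{harris}). For Gaussian fields, Eq.~(\ref{gauss}) gives the explicit window $r-1-\ln r<4\kappa/3$.

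Second, $1/z$ vanishes at least quadratically, and all three exponents are infinite at $W_c$. A critical point with finite $z$ is excluded, and so is a linear vanishing of $1/z$.

Third, if $\delta x^2$ is unbounded for $W<W_c$, Eq.~(\ref{cond}) gives
\begin{equation}
1-\frac{2K}{\kappa}\,\delta^2\le\gamma_\sigma\le1 .
\end{equation}
The limiting exponent $\gamma_\sigma=1$, predicted in Refs.~\cite{PVP,Agarwal}, is thus exact.

We can also follow the crossover in time. Suppose that at $W_c$ the probability $p_\ell$ is bounded below for large $\ell$, as in the scaling theories of Refs.~\cite{PVP,VHA,MHI}. Equation~(\ref{tilt}) with $\alpha=2$ then gives
\begin{equation}
R\le C\ell\,e^{2K\delta^2\ell},\qquad|\delta|\le a/2 .
\label{cross}
\end{equation}
Taking $\ell=\lceil\ln t/\kappa\rceil$, so that $n=1$, we find for large $t$, uniformly in $\delta$,
\begin{equation}
\delta x(t)\le C(\ln t)^4\,t^{2K\delta^2/\kappa},\quad
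S(t)\le C\ln t\;t^{2K\delta^2/\kappa}.
\nonumber
\end{equation}
The liquid therefore obeys logarithmic bounds, like the glass, up to times of order $\exp(\kappa/K\delta^2)$.

Without a finite decay length, Eq.~(\ref{nu0}) gives $\zeta+\nu_0\ge2$. A direct transition to diffusion would require the l-bit length to violate every bound $x_0\le C(W-W_c)^{-\nu_0}$ with $\nu_0<2$.

\subsection{Weak disorder}

Reference~\cite{PVP} asked whether anomalous dynamics survives at arbitrarily weak disorder. For entanglement growth with Gaussian fields it does, and no assumption about an MBL phase is needed.

We use Theorem~1 of Ref.~\cite{DGHP} in the following special case. There are constants $\gamma_0,c,c'>0$ with this property. Consider the spin-$1/2$ Hamiltonian $\sum_x\theta_x\sigma^z_x+(\gamma/2)^2\sum_xu_x$ on $\ell$ sites, with independent $\theta_x$ uniform on $[0,1]$, fixed bond terms $\|u_x\|\le1$, and $\gamma<\gamma_0$. With probability at least $e^{-\gamma^{c'}\ell}$, it is diagonalized in the $\sigma^z$ basis by a unitary $U$ such that $UOU^\dagger=\sum_{m\ge0}O_m$ for every $O$ supported on an interval. Here $\|O_m\|\le\gamma^{cm}\|O\|$, and $O_m$ is supported within distance $m$ of that interval.

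Fix such a $\gamma<1$, and set $W_0=4/\gamma^2$. After rescaling energies, the theorem applies to Eq.~(\ref{xxz}) with fields uniform on $[-W_0,0]$. By Appendix~\ref{app:lbits}, that law has $1/\xi_\kappa\le\gamma^{c'}$ for some $\kappa>0$. On $[-W_0,0]$, the Gaussian density is at least
\begin{equation}
\lambda=\frac{W_0}{\sqrt{2\pi}\,W}\,e^{-W_0^2/2W^2}
\end{equation}
times the uniform density. Any event on $\ell$ sites thus loses at most a factor $\lambda^\ell$ in probability, and
\begin{equation}
\frac1{\xi_\kappa(W)}\le\gamma^{c'}+\ln\frac1\lambda<\infty .
\end{equation}
For $W\le1$, the right side is at most $C/W^2$. Equation~(\ref{zent}) now gives $z_{\rm ent}>1$ for every $W>0$, and
\begin{equation}
z_{\rm ent}\ge1+W^2/C\qquad(0<W\le1).
\end{equation}
The entanglement velocity of the Gaussian random-field XXZ chain therefore vanishes at any nonzero disorder. The proof applies equally to any other fixed nearest-neighbor interaction. This behavior was anticipated from the bottleneck picture~\cite{Gopal,NRH}. It does not imply subdiffusion at small $W$.

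\subsection{Critical glasses}

At a critical glass, one expects barriers to last only for a time $T=\exp(\kappa\ell^\psi)$, with $\psi<1$~\cite{PVP}. If such barriers occur at $W_c$ with probability bounded below, Eq.~(\ref{cross}) still holds. Taking $\ell=\lceil(\ln t/\kappa)^{1/\psi}\rceil$ shows that spreading is polylogarithmic until $\ln t$ is of order $\delta^{-2\psi}$. Our bounds do not force a divergent $z$ in this case.

\subsection{Range of validity}

Equation~(\ref{main}) uses independent disorder, smoothness, and a finite decay length on the localized side. We have not proved that a transition exists, or that $z$ is finite anywhere. Nor have we proved the reverse inequality $z\le C\xi_\kappa$.

Smoothness excludes the box distribution on $[0,W]$ used in Ref.~\cite{PVP}. Fields typical of $W_c$ then have zero probability at $W<W_c$, and Eq.~(\ref{main}) is not established. Equation~(\ref{master}) still applies with any insulating law $P'$ supported inside the box.

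A box that widens toward the thermal side is covered, with a weaker exponent. Suppose that one coupling per site is uniform on $[0,g]$, and that $\xi_\kappa=\infty$ at $g_c$. Then $D_\alpha=\ln(g/g_c)$ for $g>g_c$, and $z_\star\ge\kappa/\ln(g/g_c)$.

\section{Discussion}

A divergent dynamical exponent at the edge of the MBL phase was first found by simulating effective models. We have shown that it follows from the microscopic dynamics whenever the disorder is smooth and the localized phase keeps a finite decay length. It holds whether localization is destroyed by avalanches, by resonances, or in some other way.

The exponent two is the best that comparing disorder distributions alone can give. For Gaussian fields, the event $\sum_x\mu_x^2\ge\ell W_c^2$ has probability tending to $1/2$ at $W_c$. By Cram\'er's theorem, its decay rate at $W<W_c$ is exactly $(r-1-\ln r)/2$, which saturates Eq.~(\ref{gauss}). A faster divergence requires information about how insulating segments combine into longer ones. Since $z\ge\kappa\xi_\kappa+\frac12$ holds for the microscopic chain, any such lower bound on $\xi_\kappa$, including the superpolynomial growth suggested by Ref.~\cite{MHI}, would carry over to transport.

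Two other problems remain open. One is to extend Eq.~(\ref{main}) to box-distributed fields. The other is to prove a matching upper bound on $z$, which calls for control of thermalization between the barriers.

\appendix

\section{From l-bits to barriers}
\label{app:lbits}

We follow the idea of Ref.~\cite{KCA}, keeping track of the prefactors. Consider $\ell$ spins $1/2$ with $\|v_x\|\le\ell$. Let $\tau_i^a=U\sigma_i^aU^\dagger$, where every $\tau^z_i$ commutes with $H_\Lambda$. Assume that, for all $\rho\ge0$, each $\tau^a_i$ is within $Me^{-\rho/x_0}$, in operator norm, of an operator supported within distance $\rho$ of $i$. Fix $\rho=\lfloor\ell/8\rfloor-1$, and put $\eta=Me^{-\rho/x_0}$.

If $O$ is supported farther than $\rho$ from $i$, then $\|[O,\tau^a_i]\|\le2\eta\|O\|$. Averaging $O$ over conjugation by $1,\tau_i^x,\tau_i^y,\tau_i^z$ therefore changes it by at most $2\eta\|O\|$. Do this for all such $i$, and call the result $\tilde O$. Each average is a contraction, so
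\begin{equation}
\|O-\tilde O\|\le2\ell\eta\|O\| .
\end{equation}
The operator $\tilde O$ involves only l-bits within distance $\rho$ of the support of $O$.

Let $\mathcal D$ extract the diagonal part in the $\tau^z$ basis. It is a contraction and does not enlarge l-bit supports. Write $H_\Lambda=\sum_xh_x$, with $h_x=v_x+u_x$ and no bond term at the last site. Since $H_\Lambda=\mathcal D(H_\Lambda)$, the operator $\tilde H=\sum_x\mathcal D(\tilde h_x)$ obeys
\begin{equation}
\|H_\Lambda-\tilde H\|\le2\ell^2(\ell+1)\eta .
\end{equation}
The terms of $\tilde H$ commute, and each spans at most $2\rho+2$ consecutive l-bits.

Take $A$ and $B$ as in Eq.~(\ref{barrier}), with unit norm. Under $\tilde H$, the operator $\tilde A$ never extends more than $3\rho+1$ l-bits beyond the support of $A$. The supports of $A$ and $B$ are at least $\ell/2-2>4\rho+1$ apart. So the evolved $\tilde A$ commutes with $\tilde B$ at all times. Restoring $A$, $B$ and $H_\Lambda$ gives
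\begin{equation}
\|[A^\Lambda(s),B]\|\le C\ell^3M(1+|s|)\,e^{-\ell/8x_0}.
\end{equation}
If $\ln M=o(\ell)$ and $\kappa<1/(32x_0)$, the segment is thus an $e^{\kappa\ell}$-barrier for large $\ell$.

Under Eq.~(\ref{Lk}), take $M=\exp(\ell^\beta)$ with $1/k<\beta<1$. The probability that some $M_i$ exceeds $M$ is $O(\ell^{1-\beta k})$, which tends to zero. Hence $p_\ell\to1$, proving Eq.~(\ref{lbitxi}). For the segments of Ref.~\cite{DGHP}, $M$ is a constant and $1/x_0=c\ln(1/\gamma)$.

\section{Details of the dynamical bounds}

\subsection{Second moment of the spreading}
\label{app:msd}

Let $n_b$ be the number of sites $x$ with $b(x)=b$. Summing Eq.~(\ref{split}) over $x$ gives
\begin{equation}
\sum_xQ_x(t)=X(t)-\big[F(t)-F\big],
\end{equation}
where $X=\sum_bn_bQ_b$ and $F=\sum_yw_yq_y$. The weight $w_y$ counts the sites $x\ge y$ with $b(x)<y$. By Eq.~(\ref{gap}) and its mirror image,
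\begin{equation}
\overline{w_y^4}\le CR^4,\qquad
\overline{\sum_bn_b^2}\le2\sum_x\overline{x-b(x)+1}\le CNR .
\nonumber
\end{equation}
Equation~(\ref{orth}) and the Cauchy-Schwarz inequality give $\overline{\|F\|_2^2}\le CNR^2$.

Now take $s\le T$. The operators $Q_b^\Lambda(s)$ are traceless and have disjoint supports. By Eq.~(\ref{leak}),
\begin{equation}
\Big\|\sum_bn_bQ^\Lambda_b(s)\Big\|_2^2\le C\ell^4\sum_bn_b^2 .
\end{equation}
For the remainders we claim that
\begin{equation}
\sum_{b'}|\langle E_b(s)E_{b'}(s)\rangle|\le C\ell^2 .
\label{Esum}
\end{equation}
Put $\rho=\lfloor(|b-b'|-1)/2\rfloor$. There are at most $CT$ barriers $b'$ with $\rho<\max(\ell,\vlr T)$, and each contributes at most $C\ell^2/T^2$.

For any other $b'$, replace $E_b$ and $E_{b'}$ by their versions in windows of radius $\rho$ around $b$ and $b'$. These versions are traceless and have disjoint supports, so they are orthogonal. They still obey Eq.~(\ref{leak}), because Eq.~(\ref{embed}) holds in any chain that contains the barrier. By Eq.~(\ref{LR}), each replacement changes the operator by at most $C\ell Te^{\vlr T-\rho}$. Thus $|\langle E_bE_{b'}\rangle|\le C\ell^2e^{\vlr T-\rho}$, and summing over $b'$ proves Eq.~(\ref{Esum}).

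Using $2n_bn_{b'}\le n_b^2+n_{b'}^2$, we get $\|X(s)\|_2^2\le C\ell^4\sum_bn_b^2$. Finally, $\|X(t)\|_2\le n\|X(t/n)\|_2$. Averaging over the disorder and dividing by $N$ gives Eq.~(\ref{dx2}).

\subsection{Entanglement through a barrier}
\label{app:ent}

We use the continuity bound of Ref.~\cite{Winter}. If two states on $\mathcal{A}\mathcal{B}$ have trace distance at most $\eta\le1$, their conditional entropies $S(\mathcal A|\mathcal B)$ differ by at most
\begin{equation}
2\eta\ln\dim\mathcal A+2\ln2 .
\label{AFW}
\end{equation}

The entropies across the bonds $(x,x+1)$ and $(b,b+1)$, with $b=b(x)$, differ by at most $(x-b)\ln d$. This contributes $CR$ on average. If $b=0$, there is nothing more to bound. Otherwise it suffices to show that one time step $s\le T$ raises the mean entropy at $b$ by at most $C\ell$.

Let $\psi$ be the state at the start of the step. The factor $e^{-iH_0s}$ in Eq.~(\ref{Y}) creates no entanglement at $b$, so we need only consider $Y^\dagger\psi$. Let $Y_\rho$ be the version of $Y$ in the window of radius $\rho=\ell+\lceil(\vlr+2)T\rceil$ around $b$. We compare
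\begin{equation}
Y^\dagger\psi\;\to\;Y_\rho^\dagger\psi\;\to\;Y_\Lambda^\dagger\psi\;\to\;\psi .
\nonumber
\end{equation}

For the first comparison, Eq.~(\ref{LR}) gives $\|Y-Y_\rho\|\le CTe^{-2T}$. Since $N\le e^T$, Eq.~(\ref{AFW}) with trivial $\mathcal B$ bounds the entropy difference by a constant.

For the second, let $\mathcal B$ be the sites to the left of the window, and let $\mathcal A$ be the sites of the window up to $b$. The two states agree on $\mathcal B$. Their entropies across the cut therefore differ only through $S(\mathcal A|\mathcal B)$. Averaged over initial states, $|\psi\rangle\langle\psi|$ is maximally mixed at every time. The mean distance between the two states is then at most $\|Y_\rho-Y_\Lambda\|_2\le2d^2/T$, by Eq.~(\ref{Yapprox}) applied to the window. Equation~(\ref{AFW}) bounds the mean entropy difference by $C(\rho/T+1)\le C\ell$.

For the third, $Y_\Lambda$ acts on $\ell$ sites, so it changes the entropy by at most $2\ell\ln d$. Summing over the $n$ steps proves Eq.~(\ref{S}).

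\end{document}
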